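\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathbf L}
\newcommand{\bt}{\mathbf t}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\iCLM}{\iota^{\scriptscriptstyle\mathrm{CLM}}}
\DeclareMathOperator{\sgn}{sgn}

\title{The optimal Sturm alternation theorem\\ and the range of the H\"ormander index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
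The symplectic Sturm alternation theorem bounds the difference between the Maslov indices of a Lagrangian path with respect to two Lagrangian subspaces. Barutello, Offin, Portaluri and Wu obtained a bound in terms of the dimensions of certain sums and intersections of these two subspaces and of the endpoints of the path. We find the best possible bound of this kind, with no transversality or monotonicity assumption, and we show that every integer it allows occurs.

We also determine the exact set of values when the prescribed data are the pairwise intersection dimensions, all the intersection dimensions, or the four subspaces up to a linear isomorphism. In each case every value is realized by a positive definite Hamiltonian.

\medskip\noindent
\textbf{AMS Subject Classification:} 53D12, 34C10, 15A63.

\noindent
\textbf{Keywords:} Maslov index, H\"ormander index, Sturm alternation theorem, four subspace problem, optical Hamiltonians.
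\end{abstract}

\section*{Introduction}

A line which keeps turning in the same direction around the origin of the plane meets two fixed lines alternately. Arnol'd \cite{Arn85} extended this form of Sturm's theorem to optical Hamiltonians with $n$ degrees of freedom: the numbers of crossings of an evolving Lagrangian subspace with two fixed Lagrangian subspaces $\mu_1,\mu_2$ differ by at most $n$. For an arbitrary continuous Lagrangian path $\lambda$ on $[a,b]$ the crossings are counted with signs, and the quantity to estimate is the H\"ormander index
\[
s=\iCLM(\mu_2,\lambda)-\iCLM(\mu_1,\lambda).
\]
It depends only on the quadruple $(\lambda(a),\lambda(b),\mu_1,\mu_2)$.

Intersections among these four subspaces force $s$ into a smaller interval. Javaloyes and Piccione \cite{JP09} gave bounds involving $\lambda(a)\cap\lambda(b)$ or $\mu_1\cap\mu_2$. Barutello, Offin, Portaluri and Wu \cite[Theorem 2.1]{BOPW} improved them to $|s|\le n-k$, where $k$ is the larger of
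\[
\min_{i=1,2}\dim\big(\lambda(a)\cap\lambda(b)+\lambda(b)\cap\mu_i\big)
\quad\text{and}\quad
\min_{t=a,b}\dim\big(\lambda(t)\cap\mu_1+\mu_1\cap\mu_2\big).
\]
Further bounds in terms of intersection dimensions follow from the triple index formulas of Zhou, Wu and Zhu \cite{ZWZ18}, from the quadratic space of Thomas \cite{Tho06}, and from the cyclic sums of Elyseeva \cite{Ely22}. A second group of results keeps three of the subspaces fixed and leaves the fourth arbitrary. It includes the separation theorems of Elyseeva, \v Sepitka and \v Simon Hilscher \cite{SS21,ESS21} and the interlacing theorem of Berkolaiko, Cox, Latushkin and Sukhtaiev \cite{BCLS}, which are sharp in that setting.

This paper asks where such improvements end. Suppose that we know the dimension of \emph{every} subspace obtained from the quadruple by sums and intersections. From these dimensions we read off three integers $c,r,e$. Our main result, Theorem~\ref{thm:main}, states that
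\[
|2s-c|\le 2r+e
\]
and that each integer $s$ satisfying this inequality is attained by a quadruple with the same dimensions. In particular, the best possible value of $k$ is $n-r-(e+|c|)/2$. The gain can be as large as $n-1$. In Example~\ref{ex:gap} our theorem gives $s\in\{-1,0\}$, whereas each of the estimates above leaves at least $n+1$ values.

More generally, Theorem~\ref{thm:joint} describes the joint range of the four triple indices of the quadruple. This yields the exact range of $s$ also when three subspaces are fixed (Corollary~\ref{cor:frozen}). Theorem~\ref{thm:linear} gives the range when the quadruple is known up to a linear isomorphism, which is the most one can know without using the symplectic form. At the other extreme, Theorems~\ref{thm:eleven} and~\ref{thm:six} give closed formulas for the range when only the intersection dimensions, or only the six pairwise ones, are known. In Section~\ref{sec:optical} we return to Arnol'd's setting and show that none of these ranges shrinks for optical Hamiltonians.

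The main tool is an orthogonal splitting of a Lagrangian quadruple. The ideas behind it are not new. Chains of vectors and the defect come from the solution of the four subspace problem by Gelfand and Ponomarev \cite{GP72}. The passage from linear to symplectic decompositions is studied in general in \cite{HLW19}, and the forms which we attach to chains are of the same nature as the sign characteristic \cite{GLR05} and the partial signatures \cite{GPP04}. We prove the splitting directly, without the classification of \cite{GP72}, since we need to count its summands by explicit dimensions.

\tableofcontents

\subsection*{Notation}
\begin{itemize}
\item[-] $(V,\omega)$ is a real symplectic space of dimension $2n$, and $W^\omega$ is the symplectic orthogonal of a subspace $W$. A \emph{quadruple} $\LL=(L_1,L_2,L_3,L_4)$ consists of four Lagrangian subspaces. It is \emph{transverse} if they are pairwise transverse. A \emph{plane} is a quadruple with $n=1$.
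\item[-] When the indices $i,j,k,l$ occur together, they are $1,2,3,4$ in some order. The \emph{intersection dimensions} of $\LL$ are
\[
d_{ij}=\dim(L_i\cap L_j),\qquad z_l=\dim(L_i\cap L_j\cap L_k),\qquad z_0=\dim(L_1\cap L_2\cap L_3\cap L_4).
\]
\item[-] $\tau_{ijk}=\tau(L_i,L_j,L_k)$ is the triple signature recalled in Appendix~\ref{app}. The \emph{index vector} of $\LL$ is
\[
\bt=(t_1,t_2,t_3,t_4)=(\tau_{234},-\tau_{134},\tau_{124},-\tau_{123}).
\]
Its entries add up to zero. Relabelling the subspaces permutes the entries and multiplies them by the sign of the permutation.
\item[-] $\eps_1,\dots,\eps_4$ is the standard basis of $\Z^4$. For an integer $N\ge0$ we put $I(N)=\{-N,-N+2,\dots,N\}$, so that $I(N)+I(N')=I(N+N')$.
\end{itemize}

\section{Algebraic framework and a Splitting Theorem}\label{sec:split}

In this section we define the invariants which enter our estimates and show that they count the summands of an orthogonal decomposition. The outcome is Theorem~\ref{thm:split}.

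A \emph{lattice polynomial} is an expression built from $0,V,L_1,\dots,L_4$ by means of $+$ and $\cap$. On a direct sum of quadruples it is evaluated summand by summand. Its symplectic orthogonal is again a lattice polynomial, obtained by exchanging $+$ with $\cap$ and $0$ with $V$.

\begin{defn}
Two quadruples have the same \emph{incidence type} if every lattice polynomial has the same dimension on both.
\end{defn}

Call a subspace $W$ \emph{full} if $W=W\cap L_i+W\cap L_j$ for all $i\ne j$. The decreasing sequence
\[
R_0=V,\qquad R_{m+1}=\bigcap_{i<j}\,(R_m\cap L_i+R_m\cap L_j)
\]
is constant from $m=2n$ on, and $R=R_{2n}$ is the largest full subspace. For a pair $\alpha=ij$ with $i<j$, let $\bar\alpha=kl$, with $k<l$, be the complementary pair. We define decreasing sequences of subspaces by
\[
D^\alpha_0=V,\qquad D^\alpha_{m+1}=L_j+(L_i\cap D^{\bar\alpha}_m),\qquad
K^\alpha_{m+1}=L_i\cap L_j\cap D^{\bar\alpha}_{m}\qquad(m\ge0).
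\]
For instance, $K^{12}_1=L_1\cap L_2$ and $K^{12}_2=L_1\cap L_2\cap(L_3+L_4)$.

\begin{defn}\label{def:inv}
For $h\ge1$ let $b_\alpha(h)=\dim K^\alpha_{2h}-\dim K^\alpha_{2h+1}$. We set
\[
r=\tfrac12\dim\frac{R}{R\cap R^\omega},\qquad
g_\alpha=\sum_{h\text{ odd}}b_\alpha(h)+\sum_{h\text{ even}}b_{\bar\alpha}(h),\qquad
e=g_{13}+g_{14}+g_{23}+g_{24},
\]
and $g_{ji}=g_{ij}$. The space $R/(R\cap R^\omega)$, with the images of the four subspaces $R\cap L_i$, is the \emph{core} of $\LL$.
\end{defn}

All these integers depend only on the incidence type. To interpret them we need a way of splitting off summands. For any subspace $W$ and any Lagrangian $L$ we have $W^\omega\cap L=(W+L)^\omega$, hence
\begin{equation}\label{eq:dim}
\dim(W^\omega\cap L)=n-\dim W+\dim(W\cap L).
\end{equation}

\begin{lem}\label{lem:summand}
Let $U$ be a symplectic subspace with $\dim(U\cap L_i)\ge\frac12\dim U$ for all $i$. Then $\LL$ is the orthogonal direct sum of the quadruples $(U\cap L_i)$ in $U$ and $(U^\omega\cap L_i)$ in $U^\omega$.
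\end{lem}
\begin{proof}
The isotropic subspace $U\cap L_i$ must be Lagrangian in $U$. By \eqref{eq:dim}, $U^\omega\cap L_i$ has dimension $n-\frac12\dim U$. So the two subspaces span $L_i$.
\end{proof}

Fix two complementary pairs $\alpha,\bar\alpha$. A \emph{chain} of length $m$ is a sequence $x_1,\dots,x_m$ of vectors, to which the \emph{types} $\alpha,\bar\alpha$ are assigned alternately, such that
\[
x_p\in L_i\quad\text{and}\quad x_p-x_{p-1}\in L_j\qquad\text{whenever $x_p$ has type $ij$.}
\]
Here $x_0=0$, and either type may come first. By definition, $K^\alpha_m$ is the set of first terms of the chains of length $m$ with initial type $\alpha$. Let $G^\alpha_m$ be the space of last terms of the chains of length $m$ with final type $\alpha$, and let $G^\alpha_0=0$. Placing a zero in front of a chain gives a chain, so $G^\alpha_m\subset G^\alpha_{m+1}$.

\begin{lem}\label{lem:chains}
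Let $x,y$ be chains of lengths $m,m'$.
\begin{enumerate}
\item[(a)] $\omega(x_p,y_q)=0$ if $p+q\le\max\{m,m'\}$.
\item[(b)] If $m=m'$, then $\omega(x_p,y_{m+1-p})=(-1)^{p-1}\omega(x_1,y_m)$ for $1\le p\le m$.
\item[(c)] $K^\alpha_{m+1}=K^\alpha_1\cap(G^{\bar\alpha}_m)^\omega$ for every $m\ge0$.
\end{enumerate}
\end{lem}
\begin{proof}
Terms of the same type lie in a common Lagrangian and are therefore orthogonal. We claim that $\omega(x_p,y_{q-1})=-\omega(x_{p-1},y_q)$ for $p,q\ge1$. If $x_p,y_q$ have different types, both sides vanish. Otherwise the claim is the expansion of $\omega(x_p-x_{p-1},y_q-y_{q-1})=0$. Iterating it gives (b) and, since $x_0=y_0=0$, also (a).

The inclusion $\subset$ in (c) follows from (a). We prove the other one by induction on $m$, for both types at once. The case $m=0$ is trivial. Let $m\ge1$ and let $v\in K_1^\alpha$ be orthogonal to $G^{\bar\alpha}_m$. By induction $v=x_1$ for a chain $x$ of length $m$ with initial type $\alpha$. Let $\beta$ be the type of $x_m$. A chain $y$ of length $m$ with initial type $\bar\beta$ has final type $\bar\alpha$, so (b) gives $\omega(x_m,y_1)=\pm\omega(v,y_m)=0$. Using the inductive hypothesis again, we get
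\[
x_m\in(K^{\bar\beta}_m)^\omega=(K^{\bar\beta}_1)^\omega+G^\beta_{m-1}.
\]
Subtract from $x$ a suitable chain of length $m-1$ preceded by a zero. This leaves $x_1$ unchanged and brings $x_m$ into $(K_1^{\bar\beta})^\omega$. The latter space is the sum of the two Lagrangians in the pair $\bar\beta$, so the chain can be prolonged by one term.
\end{proof}

\begin{lem}\label{lem:blocks}
Suppose that $K^\alpha_m\ne K^\alpha_{m+1}$, with $\alpha=ij$ and $\bar\alpha=kl$. Then $\LL$ has an orthogonal summand $U$, called a \emph{block}, on which $R=0$ and the following holds.
\begin{enumerate}
\item[(a)] If $m=2h$, then $\dim U=2h$, $b_\alpha(h)=1$, and all the other numbers $b_\beta(h')$ vanish. Moreover $\bt=\pm(\eps_i-\eps_j)$ for $h$ odd and $\bt=\pm(\eps_k-\eps_l)$ for $h$ even.
\item[(b)] If $m$ is odd, then $\dim U=2m$, all the numbers $b_\beta(h')$ vanish, and $\bt=0$.
\end{enumerate}
\end{lem}
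\begin{proof}
After relabelling, $\alpha=12$ and $\bar\alpha=34$. By Lemma~\ref{lem:chains}(c) there are chains $x,y$ of length $m$, the first with initial type $12$ and the second with final type $34$, such that $\omega(x_1,y_m)\neq0$. Put $u_p=x_p-x_{p-1}$, let $X$ be the span of the $x_p$, and consider the following subspaces $X_\nu\subset X\cap L_\nu$:
\begin{equation}\label{eq:X}
X_1=\langle x_p\rangle_{p\text{ odd}},\quad X_2=\langle u_p\rangle_{p\text{ odd}},\quad
X_3=\langle x_p\rangle_{p\text{ even}},\quad X_4=\langle u_p\rangle_{p\text{ even}}.
\end{equation}
If the $x_p$ are independent, the only nonzero intersection of two of these is $X_1\cap X_2=\R x_1$.

(a) Here $y$ also has initial type $12$. By Lemma~\ref{lem:chains}(b), the bilinear form $\omega(x_1,y_m)$ on the space of such chains is symmetric. As it is nonzero, we can choose $x$ with $\kappa=\omega(x_1,x_m)\ne0$. The matrix $\omega(x_p,x_q)$ vanishes above the antidiagonal and equals $(-1)^{p-1}\kappa$ on it, and the same is true of $\omega(u_p,u_q)$. Thus $U=X$ is symplectic of dimension $2h$. By Lemma~\ref{lem:summand} it is a summand, with $U\cap L_\nu=X_\nu$. On $U$ we have $K_p^{12}=\R x_1$ for $p\le m$, while $K^{12}_{m+1}=0$ by Lemma~\ref{lem:chains}(a). All the other spaces $K_p^\beta$ vanish. This gives the numbers $b_\beta(h')$.

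To find $\bt$ we compute three of the forms $Q$ of Appendix~\ref{app}. In the last two cases $x_1$ spans the kernel and is omitted from the basis.
\[
\begin{array}{llll}
\text{form}&\text{basis}&\text{matrix}&\text{antidiagonal}\\[2pt]
Q(L_4,L_1;L_3)&u_{2a},\ 1\le a\le h&-\omega(x_{2a-1},x_{2b})&-\kappa\\
Q(L_2,L_1;L_3)&u_{2a+1},\ 1\le a<h&-\omega(x_{2a+1},x_{2b})&-\kappa\\
Q(L_1,L_2;L_4)&u_{2a+1}+u_{2a},\ 1\le a<h&\omega(u_{2a+1},u_{2b})&\kappa
\end{array}
\]
Each matrix vanishes above its antidiagonal. Scaling the entries below the antidiagonal to zero shows that its signature is $0$ if the size is even, and the sign of the antidiagonal entry if the size is odd. Let $\eta$ be the sign of $\kappa$. For $h$ odd we obtain $\tau_{134}=-\eta$ and $\tau_{123}=\tau_{124}=0$. For $h$ even we obtain $\tau_{134}=0$ and $\tau_{123}=\tau_{124}=\eta$. Since the entries of $\bt$ add up to zero, $\bt$ is as stated.

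(b) Now $y$ has initial type $34$. Define $Y$ and $Y_\nu\subset L_\nu$ as in \eqref{eq:X}, with the pairs $12$ and $34$ exchanged. If $p+q=m+1$, then $p\equiv q\pmod 2$, and hence $\omega(x_p,x_q)=\omega(y_p,y_q)=0$. So the Gram matrix of $x_1,y_1,\dots,x_m,y_m$, cut into $2\times2$ blocks, vanishes above the antidiagonal and has invertible blocks on it. It follows that $U=X\oplus Y$ is symplectic of dimension $2m$. It is a summand, with $U\cap L_\nu=X_\nu\oplus Y_\nu$. On $U$ we have $K^{12}_p=\R x_1$ and $K^{34}_p=\R y_1$ for $p\le m$, and all the other $K_p^\beta$ vanish. As $m$ is odd, all $b_\beta(h')$ are zero.

For $\rho\in[0,1]$, let $\omega_\rho$ be equal to $\omega$ on $X\times Y$ and $Y\times X$, and to $\rho\,\omega$ on $X\times X$ and $Y\times Y$. The shape of the Gram matrix shows that $\omega_\rho$ is symplectic, and each $X_\nu\oplus Y_\nu$ stays Lagrangian. The forms $Q$ vary continuously with fixed domains and kernels, so $\bt$ does not depend on $\rho$. The map $\Id_X\oplus(-\Id_Y)$ preserves the four subspaces and takes $\omega_0$ to $-\omega_0$. Therefore $\bt=0$.

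Finally, every term of a chain is orthogonal to $R$. Indeed, let $x_p$ have type $12$, say, and let $x_{p-1}$ be orthogonal to $R$. Then $x_p\in L_1$ is orthogonal to $R\cap L_1$, and $x_p=u_p+x_{p-1}$ is orthogonal to $R\cap L_2$. These two subspaces span $R$. Since a block is spanned by terms of chains, $R=0$ on it.
\end{proof}

\begin{lem}\label{lem:rest}
Suppose that $K^\alpha_m=K^\alpha_1$ for all $\alpha$ and $m$. Then $\LL$ is the orthogonal sum of a transverse quadruple in a space $C$ and of a quadruple with $\bt=0$ in a space $V_0$. Moreover $R=C\oplus P$, where $P$ is Lagrangian in $V_0$.
\end{lem}
\begin{proof}
\emph{Step 1.} The \emph{defect} of a subspace $W$ is $\delta(W)=\sum_\nu\dim(W\cap L_\nu)-2\dim W$. By \eqref{eq:dim}, $\delta(W^\omega)=\delta(W)$. For complementary pairs $ij,kl$, Grassmann's formula gives $\delta(W)\le d_{ij}+d_{kl}$, with equality if and only if
\begin{equation}\label{eq:max}
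W\supset L_i\cap L_j+L_k\cap L_l,\qquad W=W\cap L_i+W\cap L_j=W\cap L_k+W\cap L_l.
\end{equation}
The sequences $D^\alpha_m$ stabilize at subspaces satisfying $D^\alpha=L_j+(L_i\cap D^{\bar\alpha})$ for $\alpha=ij$. By assumption $K_1^\alpha\subset D^{\bar\alpha}$, so each vector of $K_1^\alpha$ starts an infinite chain. Let $W$ be the span of the terms of all infinite chains with types $ij,kl$. A term $x_p$ of type $ij$ belongs to $W\cap L_i$. It also equals $x_{p+1}-(x_{p+1}-x_p)\in W\cap L_k+W\cap L_l$. The same holds with the pairs exchanged, so $W$ satisfies \eqref{eq:max}.

Consequently $\max\delta=d_{ij}+d_{kl}$ for each of the three choices of complementary pairs. The maximizers of $\delta$ are thus exactly the full subspaces containing all the $L_i\cap L_j$, and $R$ is the largest of them. Since $\delta(W^\omega)=\delta(W)$, the subspace $P=R^\omega$ is a maximizer contained in all the others. In particular $P$ is full and $P\subset R$. The images $\tilde L_\nu$ of $R\cap L_\nu$ in the symplectic space $R/P$ are isotropic, and any two of them span $R/P$. So they form a transverse quadruple.

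\emph{Step 2.} We lift this quadruple to $V$. If $P'\subsetneq P$, then $\delta(P')<\delta(P)$. Hence the dimensions of the images of the $P\cap L_\nu$ in $P/P'$ add up to more than $2\dim(P/P')$, and two of these images share a line. We obtain a flag $0=P^0\subset\dots\subset P^N=P$ such that each line $P^{a+1}/P^a$ lies in two of the subspaces $L_\nu^a$, where $L_\nu^a$ is the image of $R\cap L_\nu$ in $R/P^a$.

By descending induction we construct linear sections $\phi_a\colon R/P\to R/P^a$ with $\phi_a(\tilde L_\nu)\subset L_\nu^a$ for all $\nu$, starting from $\phi_N=\Id$. Suppose that $P^{a+1}/P^a\subset L^a_i\cap L^a_j$. Since $R/P=\tilde L_k\oplus\tilde L_l$, we can lift $\phi_{a+1}$ to a map $\phi_a$ which sends $\tilde L_k$ into $L^a_k$ and $\tilde L_l$ into $L^a_l$. The two remaining inclusions hold automatically, because $L_i^a$ and $L_j^a$ are the whole preimages of $L_i^{a+1}$ and $L_j^{a+1}$. By Lemma~\ref{lem:summand}, $C=\phi_0(R/P)$ is a transverse summand, and $R=C\oplus P$.

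\emph{Step 3.} The space $V_0=C^\omega$ contains $P$ and has dimension $2n-\dim R+\dim P=2\dim P$. So $P$ is Lagrangian in $V_0$. As $P$ is full and isotropic, the forms $Q(P,V_0\cap L_i;V_0\cap L_j)$ vanish identically. The cocycle identity then gives $\bt=0$ on $V_0$.
\end{proof}

\begin{thm}[Splitting Theorem]\label{thm:split}
Every quadruple is an orthogonal direct sum of
\begin{itemize}
\item a transverse quadruple in a space $C$ of dimension $2r$, isomorphic to the core;
\item for each $i<j$, exactly $g_{ij}$ blocks with $\bt=\pm(\eps_i-\eps_j)$;
\item a quadruple with $\bt=0$.
\end{itemize}
\end{thm}
\begin{proof}
Split off blocks by Lemma~\ref{lem:blocks} as long as possible, and apply Lemma~\ref{lem:rest} to what is left. Lattice polynomials are evaluated summand by summand. Hence $R=C\oplus P$ and $R\cap R^\omega=P$, which identifies $C$ with the core. For the same reason $b_\alpha(h)$ is the number of blocks obtained from the pair $\alpha$ with $m=2h$. The blocks with $m$ odd and $V_0$ together form the last summand.
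\end{proof}

\section{Sturm theory and the range of the H\"ormander index}\label{sec:sturm}

We now turn to the difference of two Maslov indices. Throughout this section $\lambda$ is a continuous Lagrangian path on $[a,b]$, the subspaces $\mu_1,\mu_2$ are Lagrangian, and
\[
\LL=\big(\lambda(a),\lambda(b),\mu_1,\mu_2\big),\qquad
s=\iCLM(\mu_2,\lambda)-\iCLM(\mu_1,\lambda),\qquad
c=d_{14}+d_{23}-d_{13}-d_{24}.
\]
Every quadruple arises in this way, since the Lagrangian Grassmannian is connected. As recalled in Appendix~\ref{app},
\begin{equation}\label{eq:s}
2s-c=t_3+t_4=-(t_1+t_2).
\end{equation}
We freely identify symplectic spaces of equal dimension.

\subsection{An optimal Sturm Alternation Theorem}

\begin{thm}[Sturm Alternation Theorem]\label{thm:main}
With $r$ and $e$ as in Definition~\ref{def:inv}, we have $c\equiv e\pmod2$ and
\begin{equation}\label{eq:main}
\frac{c-e}2-r\ \le\ \iCLM(\mu_2,\lambda)-\iCLM(\mu_1,\lambda)\ \le\ \frac{c+e}2+r.
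\end{equation}
Every integer in this interval is the H\"ormander index of a quadruple with the same incidence type as $\LL$.
\end{thm}
\begin{proof}
We compute $t_3+t_4$ on the summands of Theorem~\ref{thm:split}. On $C$ both $t_3$ and $t_4$ lie in $I(r)$, by \eqref{eq:rank}. A block with $\bt=\pm(\eps_i-\eps_j)$ contributes $0$ if $ij$ is $12$ or $34$, and $\pm1$ otherwise. There are $e$ blocks of the latter kind. By \eqref{eq:s} we get $2s-c\in I(2r+e)$, which is the first assertion.

For the second one we use two modifications which preserve the incidence type.
\begin{enumerate}
\item[(M1)] \emph{Replace $\omega$ by $-\omega$ on one summand.} The subspaces do not change, and the index vector of that summand changes sign.
\item[(M2)] \emph{Replace $C$ by a sum of $r$ transverse planes.} In a transverse quadruple any two of the subspaces have intersection zero and span the whole space. So the dimension of a lattice polynomial depends only on the dimension of that space.
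\end{enumerate}
The index vector of a transverse plane has two entries $1$ and two entries $-1$. By relabelling and (M1), all six such vectors occur. Thus each of the $r$ planes can be made to contribute any of $-2,0,2$, and each of the $e$ blocks either of $\pm1$. This gives all of $I(2r+e)$.
\end{proof}

\begin{cor}\label{cor:k}
Let $k_*=n-r-(e+|c|)/2$. Then $|s|\le n-k_*$. If $k$ is any function of the incidence type such that $|s|\le n-k$ for all quadruples, then $k\le k_*$ on every quadruple.
\end{cor}
\begin{proof}
By Theorem~\ref{thm:main}, $n-k_*$ is the maximum of $|s|$ on the incidence type.
\end{proof}

This applies in particular to the integer $k$ of \cite[Theorem 2.1]{BOPW}. The next example shows how far apart the two can be.

\begin{ex}\label{ex:gap}
Let $V$ have basis $x_1,\dots,x_{2n}$, with $\omega(x_p,x_q)=(-1)^{p-1}$ if $p+q=2n+1$ and $\omega(x_p,x_q)=0$ otherwise. The subspaces \eqref{eq:X} are Lagrangian. Take
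\[
\lambda(a)=X_1,\qquad\mu_1=X_2,\qquad\lambda(b)=X_3,\qquad\mu_2=X_4.
\]
Then $d_{13}=1$ and all the other intersection dimensions vanish. So $k=0$, and \cite{BOPW} gives $|s|\le n$. By Theorem~\ref{thm:eleven} below, no estimate in terms of intersection dimensions can exclude any of the values $-n,\dots,n-1$. On the other hand, $V$ is a single block, with $r=0$, $e=1$ and $c=-1$. Hence $s\in\{-1,0\}$ and $k_*=n-1$.
\end{ex}

Our next aim is the range of the whole index vector. For $S\subset\{1,2,3,4\}$ put
\[
f(S)=r\min\{|S|,4-|S|\}+\sum_{i\in S,\ j\notin S}g_{ij},\qquad f_i=f(\{i\}).
\]
Let $\mathcal T(r,g)$ be the set of all $\bt\in\Z^4$ such that
\begin{equation}\label{eq:T}
t_i\equiv f_i\pmod2\quad\text{for all }i,\qquad\Big|\sum_{i\in S}t_i\Big|\le f(S)\quad\text{for all }S.
\end{equation}
For $|S|=4$ the last condition says that $\sum_i t_i=0$.

\begin{lem}\label{lem:flow}
For any integers $r,g_{ij}\ge0$, the set $\mathcal T(r,g)$ consists of the sums of $r$ permutations of $(1,1,-1,-1)$ and, for each $i<j$, of $g_{ij}$ vectors $\pm(\eps_i-\eps_j)$.
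\end{lem}
\begin{proof}
Such sums clearly satisfy \eqref{eq:T}. Conversely, let $\bt\in\mathcal T(r,g)$ and put $p_i=(t_i+f_i)/2$, a nonnegative integer. Each vector $v$ to be chosen has a prescribed support $A_v$ and a prescribed number $c_v=|A_v|/2$ of positive entries. The index $i$ belongs to $f_i$ supports, so we must give it a positive entry exactly $p_i$ times.

Consider the network with arcs of capacity $p_i$ from the source to $i$, of capacity $1$ from $i$ to $v$ when $i\in A_v$, and of capacity $c_v$ from $v$ to the sink. For every $S$,
\[
\sum_{i\in S}p_i\le\frac12\Big(f(S)+\sum_{i\in S}f_i\Big)=\sum_v\min\{c_v,|S\cap A_v|\},
\]
with equality when $|S|=4$. Hence every cut has capacity at least $\sum_ip_i=\sum_vc_v$. The integral max-flow min-cut theorem gives a flow of this value, and we make the $i$-th entry of $v$ positive when the arc from $i$ to $v$ is used.
\end{proof}

\begin{thm}\label{thm:joint}
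The set of index vectors of the quadruples with the same incidence type as $\LL$ is $\mathcal T(r,g)$.
\end{thm}
\begin{proof}
On $C$ the entries of $\bt$ lie in $I(r)$ and add up to zero, so that $\bt\in\mathcal T(r,0)$ there. Adding the blocks of Theorem~\ref{thm:split} gives a vector of $\mathcal T(r,g)$. The converse follows from Lemma~\ref{lem:flow} and the modifications (M1), (M2).
\end{proof}

\begin{cor}\label{cor:frozen}
Keep $\lambda(a),\mu_1,\mu_2$ fixed, and let $\lambda(b)$ run over all Lagrangian subspaces for which the quadruple has the incidence type of $\LL$. Then the set of values of $2s-c$ is
\[
\big\{\sigma\in I(2r+e)\ :\ |\sigma-\tau(\lambda(a),\mu_1,\mu_2)|\le f_1\big\}.
\]
\end{cor}
\begin{proof}
The entry $t_2=-\tau(\lambda(a),\mu_1,\mu_2)$ is fixed. By the classification of triples (Appendix~\ref{app}), any quadruple with the same incidence type and the same $t_2$ can be moved symplectically so that $L_1,L_3,L_4$ become the given subspaces. So we have to find the values of $-(t_1+t_2)$ on $\mathcal T(r,g)$ for this $t_2$.

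Put $A=f_1-g_{12}$ and $B=f_2-g_{12}$, so that $A+B=2r+e$. By Lemma~\ref{lem:flow}, a pair $(t_1,t_2)$ occurs if and only if the three progressions $I(g_{12})$, $t_1+I(A)$ and $-t_2+I(B)$ have a common point. Progressions of step two have a common point if and only if they meet pairwise. Here this means $t_1\in I(f_1)$, $t_2\in I(f_2)$ and $t_1+t_2\in I(A+B)$. The second condition holds for $\LL$, and the parity in the first follows from the other two.
\end{proof}

\begin{rem}
When nothing is assumed about $\lambda(b)$, the estimate behind \cite[Theorem 1.1]{BCLS} confines $s$ to an interval of length $n-d_{34}$; compare also \cite{SS21,ESS21}. Corollary~\ref{cor:frozen} tells which part of that interval is reached by each incidence type.
\end{rem}

The incidence type does not see the cross-ratio of the core. In the core, $L_3$ and $L_4$ are the graphs of isomorphisms $A_3,A_4\colon L_1\to L_2$, and the \emph{cross-ratio} is $T=A_3^{-1}A_4$. By transversality, $0$ and $1$ are not eigenvalues of $T$. Let $p_1,p_2,p_3$ be the numbers of Jordan blocks of $T$ of odd size with eigenvalue in $(-\infty,0)$, $(0,1)$, $(1,\infty)$ respectively.

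\begin{thm}\label{thm:linear}
The index vectors of the quadruples which are linearly isomorphic to $\LL$ form the set
\[
I(p_1)\,(1,1,-1,-1)+I(p_2)\,(1,-1,1,-1)+I(p_3)\,(1,-1,-1,1)+\sum_{i<j}I(g_{ij})\,(\eps_i-\eps_j).
\]
In particular the set of values of $2s-c$ is $\{2u+v:u\in I(p_1),\ v\in I(e)\}$, and $|2s-c|\le2p_1+e$.
\end{thm}
\begin{proof}
Since $R$ and $R^\omega$ are lattice polynomials, the core, and with it each $p_\nu$, is a linear invariant. We identify the core with $C$ and work there. The form $B(x,y)=\omega(x,A_3y)$ on $L_1$ is symmetric and nondegenerate, and $T$ is $B$-self-adjoint. By \cite[Theorem 6.1.5]{GLR05}, $L_1$ is a $B$-orthogonal sum of $T$-invariant subspaces $E$ of the following kind. In a suitable basis of $E$, the map $T$ is one real Jordan block, for a real eigenvalue or a conjugate pair, and $\pm B$ is the matrix with ones on the antidiagonal and zeros elsewhere. The spaces $E\oplus A_3E$ split $C$ into orthogonal summands.

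On such a summand, $\tau_{123},\tau_{124},\tau_{134}$ are the signatures of
\[
B(x,x),\qquad B(x,Tx),\qquad B(x-Tx,Tx).
\]
For the last one we have used $x-Tx=-(Tx+A_3Tx)+(x+A_4x)$. If the eigenvalues are not real, the operators $(1-\rho)\Id+\rho T$ and $\Id-\rho T$ are invertible for $\rho\in[0,1]$. So all three signatures equal $\sgn B|_E=0$. If the eigenvalue $\theta$ is real, we deform $T$ linearly to $\theta\,\Id$. The signatures are then $\sgn B|_E$ times the signs of $1$, $\theta$ and $\theta(1-\theta)$. They vanish if $\dim E$ is even. If $\dim E$ is odd, $\bt$ is, up to sign, the first, second or third vector of the statement, according to the interval containing $\theta$.

Together with Theorem~\ref{thm:split}, this shows that $\bt$ lies in the stated set. All choices of signs occur by (M1), which does not change the subspaces.
\end{proof}

\begin{rem}
For transverse quadruples Theorem~\ref{thm:linear} is a direct consequence of the classical normal form of a pair of quadratic forms; see \cite{AGRW} for the configuration spaces of such quadruples. What Theorem~\ref{thm:split} adds is the contribution of all the degenerate positions.
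\end{rem}

\subsection{Optimal inequalities in terms of intersection dimensions}

In applications one often knows only the intersection dimensions, which are nullities of boundary value problems. Put
\[
S_l=d_{ij}+d_{jk}+d_{ik},\qquad N_l=n-S_l+2z_l,\qquad D=d_{13}+d_{14}+d_{23}+d_{24}.
\]
It is classical that $t_l\in I(N_l)$, by \eqref{eq:rank}, and that $\sum_lt_l=0$. We prove that there is no other restriction.

\begin{thm}\label{thm:eleven}
Integers $d_{ij},z_l,z_0$ are the intersection dimensions of a quadruple in $V$ if and only if, for all choices of the indices,
\begin{equation}\label{eq:adm}
0\le z_0\le z_l,\qquad z_k+z_l\le d_{ij}+z_0,\qquad N_l\ge0.
\end{equation}
In that case the index vectors of these quadruples are exactly the $\bt$ with $\sum_lt_l=0$ and $t_l\in I(N_l)$ for all $l$. The set of values of $2s-c$ is $I(2n-D+2\varphi)$, where
\[
\varphi=\min\{z_1+z_2-d_{34},\ z_3+z_4-d_{12}\}.
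\]
\end{thm}
\begin{proof}
The first condition in \eqref{eq:adm} is obvious, the second is Grassmann's formula inside $L_i\cap L_j$, and $N_l$ is a rank. Conversely, assume \eqref{eq:adm} and let $\bt$ be as in the statement. We construct the quadruple as an orthogonal sum. Put $d'_{ij}=d_{ij}-z_k-z_l+z_0\ge0$. We begin with
\begin{itemize}
\item $z_0$ planes in which the four lines coincide;
\item for each $l$, $z_l-z_0$ planes with $L_i=L_j=L_k\ne L_l$;
\item for each partition into pairs $ij,kl$, $\min\{d'_{ij},d'_{kl}\}$ planes with $L_i=L_j\ne L_k=L_l$.
\end{itemize}
On these planes all the ranks $N_l$ vanish, and so does the index vector. Let $n'$ be $n$ minus their number. It remains to realize, in dimension $2n'$ and with no triple intersections, the pairwise dimensions $x_{ij}=d'_{ij}-\min\{d'_{ij},d'_{kl}\}$. We have
\[
N_l=n'-x_{ij}-x_{jk}-x_{ik}.
\]
From each of the three partitions select one pair, in such a way that $x$ vanishes on the other. Viewed as edges, the selected pairs form a triangle, or a star with some centre $o$. Let $X=\sum_{i<j}x_{ij}$ and $h=\max\{0,X-n'\}$. The inequalities $N_l\ge0$ give $h=0$ for a triangle, and $h\le x_{oj}$ for all $j\neq o$ for a star. Put $r'=n'-X+h\ge0$. Put $g'_{ij}=x_{ij}-h$ on the selected pairs and $g'_{ij}=0$ on the others. We add
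\begin{itemize}
\item $h$ copies of $\R^2\oplus(\R^2)^*$ with $L_o=\R^2\oplus0$ and $L_j=\ell_j\oplus\ell_j^0$ for $j\ne o$, where the $\ell_j$ are three distinct lines and $\ell_j^0$ is the annihilator of $\ell_j$;
\item for each $i<j$, $g'_{ij}$ planes in which the only coincidence is $L_i=L_j$;
\item $r'$ transverse planes.
\end{itemize}
The total dimension and all the intersection dimensions are now the prescribed ones. On a summand of the first kind the three triples containing $L_o$ have rank zero, so the index vector vanishes. On one of the second kind it is $\pm(\eps_i-\eps_j)$, with either sign available. By Lemma~\ref{lem:flow}, it suffices to check that $\bt\in\mathcal T(r',g')$.

Let $f$ be formed with $r',g'$. If $h=0$, then $f_l=N_l$ for all $l$. If $h>0$, then $r'=0$, $f_j=N_j$ for $j\ne o$, and $f_o=N_o-2h=\sum_{j\ne o}N_j\ge|t_o|$. This settles the parities and the sets $S$ with one or three elements. If $|S|=2$, we may pass to the complement and assume that $S=\{k,l\}$ is not selected. Then $f(S)=f_k+f_l=N_k+N_l\ge|t_k+t_l|$, as required.

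By \eqref{eq:s}, the values of $2s-c$ form the set $I(N_1+N_2)\cap I(N_3+N_4)$. The last assertion follows from $N_1+N_2=2n-D+2(z_1+z_2-d_{34})$ and the analogous formula for $N_3+N_4$.
\end{proof}

\begin{thm}\label{thm:six}
Let $m_l=\min\{d_{ij},d_{jk},d_{ik}\}$ and $m_0=\min_{i<j}d_{ij}$, and put
\[
w=\min\left\{m_1+m_2-d_{34},\ \ m_3+m_4-d_{12},\ \
m_0+\left\lfloor\frac{\min\{d_{13}+d_{24},\,d_{14}+d_{23}\}-d_{12}-d_{34}}2\right\rfloor\right\}.
\]
On the quadruples in $V$ with the same six numbers $d_{ij}$ as $\LL$, the set of values of $2s-c$ is $I(2n-D+2w)$.
\end{thm}
\begin{proof}
By Theorem~\ref{thm:eleven} we must show that $w$ is the maximum of $\varphi$ over the integer solutions $z$ of \eqref{eq:adm}. Every solution has $z_l\le m_l$ and $z_0\le m_0$. Moreover
\[
2\varphi+d_{12}+d_{34}\le(z_1+z_3)+(z_2+z_4)\le d_{13}+d_{24}+2z_0,
\]
and likewise with $d_{14}+d_{23}$. Hence $\varphi\le w$.

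To reach $w$, choose a pair $kl$ with $d_{kl}=m_0$, so that $m_i=m_j=m_0$, and set $z_0=z_i=z_j=m_0$. Let $z^\circ$ be the solution given by $\LL$ itself, and put $a_\nu=\max\{m_0,\lceil(S_\nu-n)/2\rceil\}$. Then $a_\nu\le\max\{m_0,z_\nu^\circ\}\le m_\nu$. Put $H=d_{ij}+m_0$. The conditions \eqref{eq:adm} hold as soon as
\begin{equation}\label{eq:box}
a_k\le z_k\le m_k,\qquad a_l\le z_l\le m_l,\qquad z_k+z_l\le H.
\end{equation}
We note that $a_k+a_l\le H$. Indeed, if one of the two equals $m_0$, this follows from $m_k,m_l\le d_{ij}$. Otherwise $a_k+a_l\le z_k^\circ+z_l^\circ\le H$. By the symmetries of $\varphi$ and $w$, two cases remain.

\emph{First case: $kl=12$.} We can satisfy \eqref{eq:box} with $z_1+z_2=\min\{m_1+m_2,H\}$. Since $z_3+z_4-d_{12}=m_3+m_4-d_{12}=m_0$, we get $\varphi=\min\{m_1+m_2-d_{34},m_3+m_4-d_{12}\}\ge w$.

\emph{Second case: $kl=13$.} Now $H=d_{13}+d_{24}$. Put
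\[
w_1=w+d_{34}-m_0,\qquad w_3=w+d_{12}-m_0,\qquad z_\nu=\max\{a_\nu,w_\nu\}\quad(\nu=1,3).
\]
Then $\varphi\ge w$, and $z_\nu\le m_\nu$ because of the first two terms in the definition of $w$. It remains to prove that $z_1+z_3\le H$. Let
\[
H_1=\tfrac12(H+d_{34}-d_{12}),\qquad H_3=\tfrac12(H+d_{12}-d_{34}).
\]
The third term in $w$ gives $w_\nu\le\lfloor H_\nu\rfloor$. For $\LL$ we have $N_2,N_4\ge0$ and $z_2^\circ,z_4^\circ\le d_{13}$. Thus $d_{12}+d_{23}$ and $d_{14}+d_{34}$ are at most $n+d_{13}$, that is, $(S_\nu-n)/2\le H_\nu$ for $\nu=1,3$.

If $z_1$ or $z_3$ equals $m_0$, the other is at most $d_{24}$ and we are done. We are also done if $z_1=a_1$ and $z_3=a_3$. Otherwise $z_\nu\le\lceil H_\nu\rceil$ for both indices and $z_\nu\le\lfloor H_\nu\rfloor$ for at least one. Since $H_1+H_3=H$ is an integer, $z_1+z_3\le H$.
\end{proof}

\begin{rem}
The dimension formula of \cite{Tho06} gives $|2s-c|\le2n-D+2z_0$, and the nonnegativity of the cyclic sums of \cite{Ely22} gives the same bound with $\min\{d_{13},d_{14},d_{23},d_{24}\}$ in place of $z_0$. Both follow from Theorem~\ref{thm:eleven}, since $\varphi\le z_0$. The first two terms of $w$ are what one obtains by estimating two triple indices separately. The third cannot be omitted: if $n\ge3$, $d_{13}=0$ and the other five $d_{ij}$ equal $1$, it is $-1$ while the first two are $0$.
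\end{rem}

\section{Optical Hamiltonians and plus curves}\label{sec:optical}

In this section the signed count is replaced by the actual number of crossings. We follow the terminology of \cite[Section 3]{BOPW}. A $C^1$ path $\lambda$ is a \emph{$\mu$-plus curve} if all its crossing forms with $\mu$ are positive definite. For such a path,
\begin{equation}\label{eq:nu}
\nu(\mu):=\sum_{t\in[a,b]}\dim(\lambda(t)\cap\mu)=\iCLM(\mu,\lambda)+\dim(\lambda(b)\cap\mu).
\end{equation}
If $\lambda$ is generated by a quadratic Hamiltonian, its crossing forms are restrictions of the Hessian. A positive definite Hamiltonian therefore generates plus curves with respect to every $\mu$.

\begin{thm}[Sturm Alternation Theorem for plus curves]\label{thm:plus}
Let $\lambda$ be a plus curve with respect to $\mu_1$ and $\mu_2$, and put
\[
\sigma=2\big(\nu(\mu_2)-\nu(\mu_1)\big)-(d_{14}+d_{24}-d_{13}-d_{23}).
\]
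Then $|\sigma|\le2r+e$. Moreover, each of the sets found in Section~\ref{sec:sturm} for $2s-c$ is, for the same prescribed data, the exact set of values of $\sigma$. All its elements are attained by paths generated by autonomous positive definite quadratic Hamiltonians.
\end{thm}
\begin{proof}
By \eqref{eq:nu}, $\sigma=2s-c$. So it is enough to join any two Lagrangian subspaces $L_1,L_2$ by the flow of such a Hamiltonian. Choose Darboux coordinates in which $L_1$ is the sum of the $p_j$-axes, while $L_2$ is the sum of the $p_j$-axes with $j\le d_{12}$ and the $q_j$-axes with $j>d_{12}$. Put $\theta_j=\pi$ for $j\le d_{12}$ and $\theta_j=\pi/2$ otherwise. The flow of
\[
\frac1{2(b-a)}\sum_{j=1}^n\theta_j\,(p_j^2+q_j^2)
\]
takes $L_1$ to $L_2$ in time $b-a$.
\end{proof}

\begin{cor}[Sturm Theorem on Zeros]
Under the assumptions of Theorem~\ref{thm:plus}, if $\nu(\mu_2)>r+(e+d_{14}+d_{24})/2$, then $\lambda$ has a crossing with $\mu_1$.
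\end{cor}
\begin{proof}
Otherwise $\nu(\mu_1)=d_{13}=d_{23}=0$, and $\sigma>2r+e$.
\end{proof}

\appendix
\section{On the triple signature and the H\"ormander index}\label{app}

We collect here the known facts on indices that were used above. The Maslov index $\iCLM$ is that of \cite{CLM94}, with the conventions of \cite{BOPW}.

Let $L_1,L_2,L_3$ be Lagrangian. Writing the vectors of $L_1\cap(L_2+L_3)$ as $x=y+z$ with $y\in L_2$ and $z\in L_3$, one defines a symmetric form on this space by
\[
Q(L_1,L_2;L_3)(x,x')=\omega(y,z').
\]
Its kernel is $L_1\cap L_2+L_1\cap L_3$ \cite[Lemma 3.3]{ZWZ18}. By \eqref{eq:dim} its domain has dimension $n-d_{23}+z_4$, where $z_4=\dim(L_1\cap L_2\cap L_3)$. Therefore
\begin{equation}\label{eq:rank}
\operatorname{rank}Q(L_1,L_2;L_3)=n-d_{12}-d_{13}-d_{23}+2z_4.
\end{equation}
We put $\tau(L_1,L_2,L_3)=\sgn Q(L_1,L_2;L_3)$. Up to an overall sign this is the Kashiwara index \cite{LV80,Tho06}. It is alternating, it is additive on orthogonal sums, it changes sign with $\omega$, and it satisfies the cocycle identity
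\[
\tau_{234}-\tau_{134}+\tau_{124}-\tau_{123}=0.
\]
Two triples of Lagrangian subspaces of $V$ are related by a linear symplectic map if and only if they have the same $d_{12},d_{13},d_{23},z_4$ and $\tau$; see \cite[Appendix]{KS90} and \cite{CN06}.

The triple index is $\iota(L_1,L_2,L_3)=\mathrm n_+Q(L_1,L_2;L_3)+d_{13}-z_4$, where $\mathrm n_+$ is the positive inertia index \cite[Lemma 3.13]{ZWZ18}. By \eqref{eq:rank},
\[
2\,\iota(L_1,L_2,L_3)=n+\tau_{123}-d_{12}-d_{23}+d_{13}.
\]
For $\LL=(\lambda(a),\lambda(b),\mu_1,\mu_2)$, \cite[Theorem 1.1]{ZWZ18} states that $s=\iota(L_1,L_2,L_4)-\iota(L_1,L_2,L_3)$, with no transversality assumption. Hence $2s=\tau_{124}-\tau_{123}+c$, which is \eqref{eq:s}.

\end{document}
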